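\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}
\title{Sharp exponents for the correspondence between longest paths in a causal set and geodesics in curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the longest paths of a causal set, sprinkled at density $\rho$ into a smooth globally hyperbolic spacetime of dimension $d$, approach geodesics. The rates depend on a single number, the fluctuation exponent $\chi\le1/2$ of Minkowski space. Path lengths approximate proper times with this same exponent, simultaneously for all pairs of events in a compact set. Without conjugate points, the longest paths stray from a unique maximizing geodesic by $\rho^{-(1-\chi)/2d}$, whatever the metric. At a simple conjugate point of order $\nu$ this becomes $\rho^{-(1-\chi)/\nu d}$, which is sharp if $\chi>0$. For $d=2$ the two rates are $\rho^{-1/6}$ and $\rho^{-1/3\nu}$.
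\end{abstract}
\maketitle

\section{Introduction}

The causal set approach to quantum gravity replaces spacetime by a locally finite partially ordered set \cite{blms}. The order stands for causal precedence, and the number of elements in a region stands for its volume. A central kinematic task is to recover Lorentzian geometry from these data, and to know how accurate the recovery is at a finite density.

This paper concerns timelike geodesics. Ilie, Thompson and Reid \cite{itr} found numerically that longest paths approach geodesics in Minkowski space and in three conformally flat spacetimes. The convergence has since been proved \cite{bachmat}. Here we find its rate in every smooth globally hyperbolic spacetime, with matching upper and lower exponents. We first describe the correspondence and state the results, then set up the geometric tools, and finally give the proofs for flat and for curved spacetimes.

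\section{The Path-Geodesic Correspondence}

Let $(\mathcal M,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$, with time separation $\tau$. A \textit{sprinkling} is a Poisson process of intensity $\rho\,d\mathrm{vol}_g$, ordered causally. We write $N=\rho^{1/d}$ for the inverse discreteness length.

For events $p\le q$, let $L(p,q)$ be the largest number of sprinkled points, endpoints excluded, on a causal curve from $p$ to $q$. A longest path from $p$ to $q$ then has $L(p,q)+1$ links. We call a curve that carries a longest path \textit{optimal}. An event holds \textit{with overwhelming probability} (w.o.p.) if its failure probability decays faster than every power of the large parameter.

Myrheim \cite{myrheim} proposed that $L$ measures proper time. In Minkowski space at unit density, write $L_n$ for $L(p,q)$ when $\tau(p,q)=n$. The mean of $L_n$ is superadditive, and $m=\lim\EE L_n/n=\sup\EE L_n/n$ is finite and positive \cite{bg,box}. Define
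\begin{equation}
\sigma(n)=\EE|L_n-mn|,\qquad \chi=\limsup_{n\to\infty}\frac{\log(1+\sigma(n))}{\log n},\qquad \xi=\frac{1+\chi}{2}.\label{chi}
\end{equation}
We use two known facts about $L_n$.
\begin{quote}
For every $b>1/2$, $|L_n-mn|\le n^b$ w.o.p. Hence $0\le\chi\le1/2$. (This is due to Bollob\'as and Brightwell \cite{bb}; the Minkowski case is written out in \cite{cristina}.)

For $d=2$, $(L_n-mn)/n^{1/3}$ converges with all moments to a nondegenerate law \cite{bdj}. Hence $\chi=1/3$, and the upper limit in (\ref{chi}) is a limit.
\end{quote}
For flat $d=2$, Johansson \cite{johansson} proved that longest paths wander by $n^{2/3+o(1)}$. The relation $\chi=2\xi-1$ between fluctuation and wandering exponents has been studied extensively in flat first-passage percolation \cite{np,chatterjee,ad,bss,abr}.

Less is known with curvature. Convergence of lengths and paths, without a rate, is due to Deuschel and Zeitouni \cite{dz} in the plane and to Bachmat \cite{bachmat} in general. Cook and Calder \cite{cc} obtained rates for lengths in the coordinatewise order with a nonuniform density. Madsen \cite{madsen} bounded the length error in diamonds that are small compared with the curvature radius $\lambda_{\rm c}$. His bound contains a relative error $\tau^2/\lambda_{\rm c}^2$, which does not vanish as $\rho\to\infty$ for a fixed pair. Ibrahim and Bombelli \cite{ib} measured the thickness of the bundle of longest paths in flat spacetimes numerically, and asked whether its growth persists.

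Our first result shows that curvature costs nothing in the exponent for lengths. It includes nearly null pairs, conjugate pairs, and pairs with several maximizing geodesics.
\begin{quote}
\textbf{Theorem 1.} Let $K\subset\mathcal M$ be compact and $\varepsilon>0$. W.o.p., all $p\le q$ in $K$ satisfy
\begin{equation}
|L(p,q)-mN\tau(p,q)|\le N^{\varepsilon}\,(1+N\tau(p,q))^{\chi},\label{length}
\end{equation}
and every point $z$ of every optimal curve from $p$ to $q$ satisfies
\begin{equation}
\tau(p,q)-\tau(p,z)-\tau(z,q)\le N^{\chi-1+\varepsilon}.\label{defect}
\end{equation}
If $K$ has nonempty interior, (\ref{length}) does not hold with any smaller nonnegative exponent in place of $\chi$.
\end{quote}

Now fix $p\ll q$ joined by a unique maximizing geodesic $\gamma$, of length $T$. Let $D$ be the largest distance from $\gamma$ reached by any optimal curve, in a fixed auxiliary Riemannian metric. In Fermi coordinates $(t,\bx)$ along $\gamma$, put
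\[
f(\bx)=T-\tau(p,z)-\tau(z,q),\qquad z=(T/2,\bx).
\]
The \textit{order} $\nu$ of $\gamma$ is the infimum of the exponents $\nu'$ for which $f(\bx)\ge c|\bx|^{\nu'}$ near $0$, for some $c>0$. It equals 2 if $q$ is not conjugate to $p$. By the \L ojasiewicz inequality it is finite for every analytic metric.
\begin{quote}
\textbf{Theorem 2.} Let $\nu<\infty$ and $\varepsilon>0$.

(a) W.o.p., $D\le N^{-(1-\chi)/\nu+\varepsilon}$.

(b) Suppose that $q$ is not conjugate to $p$ along $\gamma$, or that it is conjugate with multiplicity one and $\chi>0$. Then
\[
\limsup_{N\to\infty}\ \PP\big(D\ge N^{-(1-\chi)/\nu-\varepsilon}\big)=1 .
\]
This upper limit is a limit whenever the one in (\ref{chi}) is.
\end{quote}
There is also a lower bound that holds at every density and does not involve $\chi$.
\begin{quote}
\textbf{Theorem 3.} There is a constant $C$ such that $\PP(D\le r)\le C(Nr^2)^{1/4}$ for all $r>0$ and $N\ge1$.
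\end{quote}

\section{Analytical Details}

\subsection{Overall Approach}

Along a geodesic the metric is flat to second order in the transverse distance $r$, so curvature changes path lengths by about $Nr^2$. At the expected wandering distance this is as large as the random fluctuations, so a direct comparison with flat space does not improve an error bound. However, the curvature term has a small coefficient in a small neighborhood, and this yields a contraction argument for Theorem 1. For Theorem 2(b) we show that thin tubes are costly. At a conjugate point we also let many neighboring geodesics compete.

Several devices in the flat estimates are borrowed. Extending a segment in order to compare maxima over boxes with point-to-point lengths, and resampling near an optimal path, are used in \cite{slowbond}. Tail bounds are bootstrapped across scales in \cite{gh}. Parallel cylinders are compared in \cite{chatterjee,ad}, and paths confined to strips are studied in \cite{djp}.

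Constants $c,C$ are positive and independent of the large parameter. A bound that holds w.o.p.\ with $o(1)$ in an exponent means that it holds w.o.p.\ with every fixed positive number in that place. The \textit{excess} of a pair is $X=L-mN\tau$, with $N=1$ in flat space at unit density. For $x\le y\le z$ we have $L(x,z)\ge L(x,y)+L(y,z)$. If $y$ is on an optimal curve, then also $L(x,z)\le L(x,y)+L(y,z)+1$. Subcurves of optimal curves are optimal. Standard facts on causality and cut points are taken from \cite{bee}.

\subsection{Sprinklings in Tubes}

In Fermi coordinates along a timelike geodesic, $g=\eta+O(|\bx|^2)$ \cite{mm}. Suppose that $g$ is within a small number $\vartheta$ of $\eta$ on a coordinate cylinder. The light speeds and the volume density are then $1+O(\vartheta)$. Consider maps
\begin{equation}
(t,\bx)\mapsto N(\alpha t,\alpha'\bx),\qquad \alpha,\alpha'=1+O(\vartheta).\label{compare}
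\end{equation}
One such map sends causal curves to Minkowski-causal curves, and the sprinkling to a Poisson process of density at most 1. Another gives density at least 1, and its inverse preserves causal curves. By adding or deleting points, we can therefore bound counts in the cylinder above and below by flat counts at unit density. The constants depend only on $d$.

We need such coordinates uniformly in the boost of the geodesic. The rescaling used for this is that of the Penrose limit \cite{penrose}.
\begin{quote}
\textbf{Lemma 1.} Let $0<\kappa\le1/10$. Each event has a relatively compact, causally convex neighborhood $V$ with the following property. For all $p\ll q$ in $V$, with $\tau=\tau(p,q)$, there is a chart $-1\le t\le2$, $|\bx|\le1$ that contains $J^+(p)\cap J^-(q)$, in which $p=(0,0)$, $q=(1,0)$, and
\[
|(\tau^{-2}g-\eta)(u,u)|\le\kappa|\bx|^2|u|^2\quad\text{for all vectors }u .
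\]
A causal curve from $p$ to $q$ that reaches $|\bx|=R$ has length at most $\tau(1-R^2)$.
\end{quote}
\textit{Proof.} Take a convex normal neighborhood with a smooth orthonormal frame $\hat e_a$. Inside it take a causally convex $V$ of small diameter $\delta$. Write $\exp_p^{-1}q=\tau B\hat e_0$ with $B$ a boost, so that $\tau\|B\|=O(\delta)$. Put $\psi(y)=\exp_p(\tau By)$ for $|y|\le20$.

The metric $\tau^{-2}\psi^*g$ is determined by the Jacobi equation along the rays $s\mapsto\psi(sy)$. In the parallel frame that starts as $B\hat e_a$, the coefficients of this equation are, up to signs,
\[
\tau^2\,\mathrm{Rm}(B\hat e_a\wedge By,\;B\hat e_b\wedge By).
\]
Here $\mathrm{Rm}$ is the curvature in the unboosted parallel frame, a smooth function of $s\tau By$. A boost has only one singular value above 1, so its norm on bivectors is at most $\|B\|$. The coefficients and their $y$-derivatives are therefore $O(\tau^2\|B\|^2)=O(\delta^2)$. Hence $\tau^{-2}\psi^*g=\eta+O(\delta^2)$ in $C^5$.

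The change to Fermi coordinates along the $y^0$ axis is then within $O(\delta^2)$ of the identity in $C^3$. In the new coordinates $\tau^{-2}g-\eta$ is $O(\delta^2)$ in $C^2$, and it vanishes on the axis together with its first derivatives. This gives the metric bound for small $\delta$.

Points with $|y|\le5$ are joined by nearly straight geodesics. These are the geodesics of the convex neighborhood, so they decide the causal relations in $V$. A causal curve from $p$ to $q$ therefore cannot leave a slight enlargement of the flat diamond.

Finally let $R=\max|\bx|$ along such a curve, and $\vartheta=\kappa R^2$. Since $\int|\dot\bx|\,dt\ge2R$, Jensen's inequality bounds its length by $\tau[1+\vartheta-4(1-\vartheta)R^2]^{1/2}\le\tau(1-R^2)$. $\square$

\subsection{Locating the Paths}

Let $\gamma$ be as in Theorem 2, and $z_0=\gamma(T/2)$. Neither $p$ nor $q$ is a cut point of $z_0$. So for $z$ near $z_0$, the maximizing geodesics from $p$ to $z$ and from $z$ to $q$ are unique and depend smoothly on $z$. We call their union the \textit{broken geodesic} through $z$. The function $f$ is smooth near 0, and its Hessian is the index form on broken Jacobi fields. The kernel of the Hessian consists of the values at $T/2$ of the normal Jacobi fields that vanish at $p$ and $q$.
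\begin{quote}
\textbf{Lemma 2.} Uniformly for $z$ near $z_0$, a causal curve from $p$ to $z$ that reaches distance $R$ from the maximizing geodesic has length at most $\tau(p,z)-cR^2$. The same holds from $z$ to $q$.
\end{quote}
\textit{Proof.} Extend the geodesic slightly backward to a point $p^-$ that still comes before the past cut point of $z$. Near the segment from $p$ to $z$, the function $u=\tau(p^-,\cdot)$ is smooth. The geodesics from $p^-$ give coordinates $(u,\by)$ in which $g=-du^2+h_u$, with $h_u$ positive definite and the segment at $\by=0$. A curve in this neighborhood has length $\int[1-h_u(\dot\by,\dot\by)]^{1/2}du\le\tau(p,z)-cR^2$. A curve that leaves it loses a fixed amount, by compactness and uniqueness of the maximizer. $\square$

Suppose now that $q$ is conjugate to $p$ with multiplicity one, and $\nu<\infty$. By the splitting lemma, $f$ is, in suitable coordinates, a function of one variable $s$ plus a sum of squares of the others. So $\nu$ is an even integer, $\nu\ge4$, and there is a smooth regular curve $z(s)$ through $z_0$ in the slice $t=T/2$ with
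\begin{equation}
f(z(s))=O(s^\nu),\qquad \nabla f(z(s))=O(|s|^{\nu-1}),\qquad f\ge c\,\mathrm{dist}(\,\cdot\,,\{z(s)\})^2.\label{valley}
\end{equation}
Let $\gamma_s$ be the geodesic from $p$ through $z(s)$. We use Fermi coordinates along $\gamma_s$, chosen smoothly in $s$, and write $g_s$ for the metric in them. Three facts will be needed.

(G1) The broken geodesic through $z(s)$ has a corner of angle $O(|s|^{\nu-1})$, because its jump in velocity projects to $\pm\nabla f$. It therefore stays within $O(|s|^{\nu-1})$ of $\gamma_s$. By the Gauss lemma, $q$ has coordinates $t=T+O(s^\nu)$, $\bx=O(|s|^{\nu-1})$.

(G2) Since $g_s-\eta$ is smooth in $s$ and vanishes to second order on the axis, $g_s-g_{s'}=O(|s-s'|\,|\bx|^2)$.

(G3) In the coordinates of $\gamma_0$, the transverse position of $\gamma_s$ has $s$-derivative $J(t)+O(|s|)$. Here $J$ is a nonzero Jacobi field vanishing at $p$ and $q$. It has no interior zero because $\gamma$ maximizes, so $|J(t)|\ge c\min(t,T-t)$.

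\section{Results and Conclusions}

\subsection{Flat Spacetimes}

In this subsection the spacetime is Minkowski space at unit density. We first upgrade the mean bound in (\ref{chi}) to a bound with overwhelming probability.
\begin{quote}
\textbf{Lemma 3.} Fix $A$. W.o.p.\ as $n\to\infty$, all pairs $x\le y$ in a ball of radius $n^A$ satisfy $|X(x,y)|\le n^{o(1)}(1+\tau(x,y))^\chi$. Their optimal curves stay within $n^{o(1)}(1+\tau(x,y))^\xi$ of the chord $xy$, measured in its rest frame.
\end{quote}
\textit{Proof.} The second claim follows from the first, because a point $z$ at distance $R$ from the chord satisfies
\begin{equation}
\tau(x,z)+\tau(z,y)\le\tau-2R^2/\tau,\qquad\tau=\tau(x,y).\label{flatloss}
\end{equation}

Call $b\in(0,2/3]$ \textit{admissible} if $|L_n-mn|\le n^b$ w.o.p. We know that $2/3$ is admissible. If $b$ is admissible, then w.o.p.\ all pairs in the ball satisfy
\begin{equation}
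|X(x,y)|\le\tau(x,y)^b+n^{o(1)}.\label{allpairs}
\end{equation}
For points of a lattice of mesh $n^{-A}$ this is a union bound, with monotonicity handling small $\tau$. Any other point lies causally between two lattice points at distance $O(n^{-A})$, and such a displacement changes $\tau$ by $O(1)$.

It suffices to show that if $b>\chi$ is admissible, then so is $b(1-\delta/2)$, where $\delta=(b-\chi)/24d$. Iterating this step drives $b$ down to $\chi$.

Put $k=\lceil n^\delta\rceil$, $h=n/k$ and $U=C_0n^{(1+b)/2}$, so that $U=o(h)$. For large $C_0$, (\ref{flatloss}) and (\ref{allpairs}) confine the optimal curves from $(0,0)$ to $(n,0)$ to $|\bx|\le U$, w.o.p. Cut this cylinder into $k$ slabs of duration $h$. Call a slab \textit{good} if $X(x,y)\le C_1n^b/k^2$ for all $x$ in its bottom and $y$ in its top, and $X\ge-C_1n^b/k^2$ for the pair on the axis.

Cover the bottom and the top by $O(k^{3(d-1)})$ balls of radius $U/k^3$. Fix one ball in each, with centers $c_0$ and $c_1$, and choose $x,y$ in these balls to maximize $L(x,y)$. Put $x'=2c_0-c_1$ and $y'=2c_1-c_0$. Then
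\[
L(x,y)\le L(x',y')-L(x',x)-L(y,y').
\]
We have $\tau(x',y')=3\tau(c_0,c_1)$. Moving an endpoint within its ball changes a proper time by $O(U^2/k^3h)=O(n^b/k^2)$. So every pair in the two balls has excess at most
\[
O(n^b/k^2)+|X(x',y')|+|X(x',x)|+|X(y,y')|.
\]
The choice of $x,y$ depends only on the slab, and the last two terms use points outside it. Each of the three random terms thus has mean $O(n^{(b+\chi)/2})=O(n^bk^{-12d})$. By Markov's inequality and a union bound over the balls, a slab fails to be good with probability $O(k^{6(d-1)+2-12d})\le k^{-2}$, once $C_1$ is large.

The slabs are independent, so w.o.p.\ at most $\log n$ of them fail. In those we use (\ref{allpairs}). Summing along an optimal curve for the upper bound, and along the axis for the lower bound, gives
\[
|L_n-mn|\le Cn^b/k+Ch^b\log n\le n^{b(1-\delta/2)}.\qquad\square
\]

For the rest of this subsection assume $\chi>0$. Let $\ell\to\infty$ along a sequence with $\sigma(\ell)=\ell^{\chi+o(1)}$. If the upper limit in (\ref{chi}) is a limit, every sequence qualifies. Constants in exponents such as $O(\lambda)$ depend only on $d$ and $\chi$.
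\begin{quote}
\textbf{Lemma 4.} Let $\lambda>0$ be small and $n=\ell^{1+7\lambda}$. W.o.p., no causal curve in a given cylinder of height $n$ and radius $n^{\xi-8\lambda}$ carries more than $mn-n^{\chi+\lambda}$ points.
\end{quote}
\textit{Proof.} Put $\ell'=\ell^{1-\lambda}$, $h=\ell-2\ell'$ and $W=\ell^{\xi-\lambda}\ge n^{\xi-8\lambda}$. Let $B$ be the largest count on a causal curve in a cylinder of height $h$ and radius $W$, and put $\beta=mh-\EE B$.

Place two disjoint copies of this cylinder, with counts $B$ and $B'$, in $\ell'\le t\le\ell-\ell'$ and $|\bx|\le3W$. Join the better of their best curves to $(0,0)$ and $(\ell,0)$, using the independent points below and above. This gives
\[
L_\ell\ge\max(B,B')+2m\ell'-Z,
\]
where $Z\ge0$ has mean $G\le\ell'^{\chi+o(1)}+CW^2/\ell'=o(\sigma(\ell))$. Since $\EE L_\ell\le m\ell$, we get $\frac12\EE|B-B'|\le\beta+G$, and hence $\EE|B-\EE B|\le2(\beta+G)$. Using $\EE L_\ell\le m\ell$ again,
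\[
\sigma(\ell)\le2\EE(m\ell-L_\ell)^+\le2\EE(mh-B)^++2G\le6\beta^++6G .
\]
Thus $\beta\ge\sigma(\ell)/7$ for large $\ell$.

Next, $|B-mh|\le\ell^{\chi+3\lambda}$ w.o.p. The upper bound is Lemma 3. For the lower bound, concatenate optimal curves over $\lceil\ell^{3\lambda}\rceil$ equal steps along the axis. By Lemma 3 they stay inside the cylinder.

Now stack $k=\lfloor n/h\rfloor\sim\ell^{7\lambda}$ independent cylinders. After truncation, Hoeffding's inequality shows that their counts sum to at most $k(mh-\beta/2)$, except with probability $\exp(-\ell^{\lambda-o(1)})$. The leftover piece contributes at most $m(n-kh)+\ell^{\chi+o(1)}$. Since $\chi\le1/2$, the total shortfall $\ell^{\chi+7\lambda-o(1)}$ exceeds $n^{\chi+\lambda}$. $\square$

The next three lemmas are needed only at conjugate points.
\begin{quote}
\textbf{Lemma 5.} Let $h\to\infty$, with $h\le H\le h^2$ and $h^\xi\le U\le h/100$. There is a deterministic family of $O\big((H/h)^2(U/h^\xi)^{2d-2}\big)$ pairs with the following property, w.o.p. For every pair $x\le y$ in a cylinder of height $H$ and radius $U$ with time difference $\Delta t\ge h$, the family contains a pair with
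\[
X(x',y')\ge X(x,y)-h^{\chi+o(1)},
\]
time difference in $[\Delta t+2h,\Delta t+4h]$, and spatial separation at most $12U$.
\end{quote}
\textit{Proof.} Prolong the segment $xy$ at each end by a time between $h$ and $2h$, so as to reach a multiple of $h$. Round the new ends to a spatial grid with error at most $h^\xi$, and call them $x',y'$. They lie within $6U$ of the axis. In the two added segments the velocity differs from that of $xy$ by $O(h^{\xi-1})$, and all speeds are small. Expanding proper time to second order about the velocity of $xy$ gives
\[
\tau(x',y')\le\tau(x',x)+\tau(x,y)+\tau(y,y')+Ch^{2\xi-1}.
\]
Since $2\xi-1=\chi$, superadditivity and Lemma 3 finish the proof. $\square$
\begin{quote}
\textbf{Lemma 6.} Let $\theta>0$. For all large $\ell$ there is $n_0\in[\ell^{1-\theta},\ell^{1+\theta}]$ with $\PP(L_{n_0}-mn_0\ge\ell^{\chi-\theta})\ge\ell^{-\theta}$.
\end{quote}
\textit{Proof.} Take $\lambda$ and $n$ as in Lemma 4, and put $k=\lceil n^{40\lambda}\rceil$ and $H=2kn$. All claims below hold w.o.p. An optimal curve from $(0,0)$ to $(H,0)$ stays within $U=H^{\xi+\lambda}=o(n)$ of the axis. Let $z_i$ be its point at time $2in$.

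Consider the cylinders of height $n-1$ and radius $\frac12n^{\xi-8\lambda}$ in this region whose axes have speed at most $1/2$. The bound of Lemma 4 holds for all of them at once, because each lies in one of polynomially many Poincar\'e images of the cylinder in that lemma. On the other hand, by Lemma 3 an optimal curve that traversed one of them would collect at least $mn-n^{\chi+o(1)}$ points there.

So between $z_{i-1}$ and $z_i$ the curve has a point $y_i$ at distance at least $\frac12n^{\xi-8\lambda}$ from their chord. By (\ref{flatloss}), passing through $y_i$ loses proper time at least $cn^{\chi-16\lambda}$. Therefore
\[
\sum_{i=1}^k\big[X(z_{i-1},y_i)+X(y_i,z_i)\big]\ge ckn^{\chi-16\lambda}-2k-H^{\chi+o(1)} .
\]
As $H^\chi\le2kn^{\chi-20\lambda}$, one of these $2k$ pairs has excess at least $n^{\chi-17\lambda}$. By Lemma 3 its proper time exceeds $h=n^{1-18\lambda/\chi}$.

Lemma 5 now gives a pair with excess at least $\frac12n^{\chi-17\lambda}$ and proper time in $[h,3n]$, taken from a fixed family of $n^{O(\lambda)}$ pairs. Some fixed pair therefore has this property with probability at least $n^{-O(\lambda)}$. Take $\lambda$ small. $\square$

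The last lemma says that, at a small cost in probability, a prescribed pair can beat everything normally found in a cylinder.
\begin{quote}
\textbf{Lemma 7.} Let $\delta>0$ be small, and let $\theta>0$ be small compared with $\delta$. Put $N=\ell^{1/(1-\delta)}$, $h=N^{1-2\delta}$ and $U=N^{\xi+2\theta}$. For large $\ell$ there are $H=N^{1-\delta+O(\theta)}$ and $Q\ge N^{\chi(1-\delta)-\theta}$ such that:

(a) with probability tending to 1, $X(x,y)\le1.81Q$ for all $x$ in the bottom and $y$ in the top of a cylinder of height $H$ and radius $U$;

(b) $\PP(L_{n'}-mn'\ge1.99Q)\ge\frac12N^{-8d\delta}$ whenever $|n'-H|\le h$.
\end{quote}
\textit{Proof.} Let $Q(n)$ be the least $y$ with $\PP(L_n-mn>y)\le N^{-4d\delta}$. Then $\PP(L_n-mn\ge Q(n))\ge N^{-4d\delta}$. Lemma 6 gives $Q(n_0)\ge\ell^{\chi-\theta}$, and Lemma 3 gives $Q(n)\le n^{\chi+o(1)}$ for $n\ge n_0$.

Starting from $n_0$, iterate $n\mapsto2n+6h$ until $Q(2n+6h)\le1.8\,Q(n)$. After $i$ steps without stopping,
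\[
1.8^i\,\ell^{\chi-\theta}\le(2^{i+1}n_0)^{\chi+o(1)} .
\]
Since $2^\chi\le\sqrt2<1.8$, the iteration stops with $2^i\le\ell^{O(\theta)}$. For the final $n$ put $Q=Q(n)\ge Q(n_0)$ and $H=2n+2h$. Note that $h^{\chi+o(1)}=o(Q)$.

For (a), apply Lemma 5. Its family has at most $N^{3d\delta}$ pairs. Prolong each relevant pair, by at most $3h$, so that its proper time is exactly $H+4h=2n+6h$. By Lemma 3 this lowers its excess by at most $h^{\chi+o(1)}$. With probability at least $1-N^{-d\delta}$, none of the prolonged pairs has excess above $Q(2n+6h)\le1.8Q$.

For (b), split the segment into two pieces of length $n$ and a remainder of length at most $3h$. The two pieces independently have excess at least $Q$, each with probability at least $N^{-4d\delta}$. Lemma 3 controls the remainder. $\square$

\subsection{Curved Spacetimes}

\textbf{Proof of the bounds in Theorem 1.} We first work in a neighborhood $V$ from Lemma 1, with $\kappa$ small in terms of $d$. For a fixed pair in $V$ write $n=N\tau\le CN$. Let $L^{(r)}$ be the largest count on its causal curves within $|\bx|\le r$. By (\ref{compare}) and Lemma 3, w.o.p.\ and uniformly in the pair and in $r\le1$,
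\begin{equation}
L^{(r)}\le mn(1+C_d\kappa r^2)+N^{\varepsilon}(1+n)^\chi.\label{tube}
\end{equation}
Likewise $L\ge mn-N^{\varepsilon}(1+n)^\chi$ w.o.p. This is trivial for $n\le N^{\varepsilon/2}$. For larger $n$ we compare in the tube $r=n^{\xi-1+\varepsilon/8}$. It contains the flat optimal curves, and the comparison costs $O(nr^2)=O(n^{\chi+\varepsilon/4})$.

The lower bound holds simultaneously for the pairs of a net of mesh $N^{-3}$. Any pair with $n\ge1$ in a compact subset of $V$ causally encloses a net pair at distance $O(N^{-3})$. Because $\tau^2$ is the restriction of a smooth function, this changes $N\tau$ by $o(1)$. So the lower bound holds for all such pairs.

For the upper bound we use the Mecke formula, which writes the expected number of exceptional pairs of sprinkled points as an integral over fixed pairs. It shows that w.o.p.\ (\ref{tube}) holds for all pairs of sprinkled points in $V$ and all dyadic $r\in[1/N,1]$. Let $\mathcal E$ be the maximum of $X/(1+n)^\chi$ over these pairs. Suppose that $\mathcal E>0$, and that it is attained at $(x,y)$.

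Let an optimal curve from $x$ to $y$ reach its largest $|\bx|=R$ at $z$. Let $x'$ and $y'$ be the sprinkled points of the curve adjacent to $z$, allowing $x$ and $y$. By Lemma 1, $\tau(x,x')+\tau(y',y)\le\tau(x,y)(1-R^2)$. Hence
\[
mn\le L(x,y)\le L(x,x')+L(y',y)+2\le mn(1-R^2)+2\mathcal E(1+n)^\chi+2 .
\]
So $mnR^2\le2\mathcal E(1+n)^\chi+2$. Apply (\ref{tube}) with the least dyadic $r\ge\max(R,1/N)$. This gives
\[
\mathcal E\le N^\varepsilon+C_d\kappa(8\mathcal E+9).
\]
For $8C_d\kappa\le1/2$ we conclude that $\mathcal E\le2N^\varepsilon+2$. The upper bound passes to arbitrary pairs in $V$ on taking the first and last elements of a longest path.

The set $J^+(K)\cap J^-(K)$ is compact. Every causal curve in it can be cut into a bounded number of pieces, each lying in one of finitely many compact subsets of such neighborhoods. Cutting a maximizing geodesic gives the lower bound in (\ref{length}). Cutting an optimal curve and using the reverse triangle inequality gives the upper bound. Finally, (\ref{defect}) follows from (\ref{length}), applied on $J^+(K)\cap J^-(K)$ with a smaller $\varepsilon$, to $(p,q)$, $(p,z)$ and $(z,q)$. $\square$

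\medskip
\textbf{Proof of Theorem 2(a).} Put $\beta=N^{\chi-1+\varepsilon}$. The left side of (\ref{defect}) is continuous in $z$ and vanishes only on $\gamma$. So w.o.p.\ every optimal curve is close to $\gamma$, and it crosses $t=T/2$ at a point $z_*$ with $f(z_*)\le\beta$. Applying (\ref{defect}) and Lemma 2 to its two halves, we find that
\begin{equation}
\text{the curve lies within }C\sqrt\beta\text{ of the broken geodesic through }z_*.\label{follow}
\end{equation}
That broken geodesic lies within $C\,\mathrm{dist}(z_*,z_0)\le\beta^{1/\nu-o(1)}$ of $\gamma$. Since $\nu\ge2$ and $\varepsilon$ is arbitrary, the claim follows. $\square$

\medskip
It makes no difference to the exponents that $D$ is defined by curves. Let $D'\le D$ be the largest distance from $\gamma$ of an element of a longest path. Consecutive elements have $L=0$, so their proper time is at most $N^{-1+o(1)}$ by (\ref{length}). As both lie within $D'$ of $\gamma$, their causal diamond has diameter $O(D'+N^{-1+o(1)})$. Hence $D\le CD'+N^{-1+o(1)}$ w.o.p.

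\medskip
\textbf{Proof of Theorem 3.} We use an approximate symmetry, in the manner of Mermin and Wagner \cite{mw}. We may assume that $Nr^2$ is small. Choose a smooth $u(t)$ with $u(0)=u(T)=0$ and $u(T/2)=1$. In Fermi coordinates consider the vector field
\[
\zeta=u(t)\,\partial_1+u'(t)\,x^1\partial_t .
\]
It vanishes at $p$ and $q$. Also $\mathcal L_\zeta\eta=-2u''x^1dt^2$, so $\mathcal L_\zeta g=O(|\bx|)$. Its flow $\Phi_s$ therefore satisfies $\Phi_s^*g=\eta+O(R^2)$ for $|s|,|\bx|\le R$.

Let $Z$ be the cylinder $0\le t\le T$, $|\bx|\le r'$, where $r'=Cr$ is chosen so that $Z$ contains every optimal curve when $D\le r$. Put $k=\lceil(Nr^2)^{-1/4}\rceil$, $R=8kr'$ and $Z_j=\Phi_{4jr'}(Z)$ for $|j|\le2k$. Let $\Lambda_j$ be the largest count on a causal curve from $p$ to $q$ in $Z_j$.

For $j\neq0$ every such curve leaves $Z$ near $t=T/2$. So $D\le r$ implies $A_0$, where $A_i$ is the event that $\Lambda_i>\Lambda_j$ whenever $0<|j-i|\le k$. The events $A_1,\dots,A_k$ are disjoint. It remains to compare their probabilities with that of $A_0$.

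The vector $(\Lambda_{i+j})_{|j|\le k}$ has the law of the vector $(\Lambda'_j)_{|j|\le k}$ defined with the metric $\Phi_{4ir'}^*g$ in place of $g$. Couple all sprinklings monotonically, and pull $Z_j$ back to $Z$. Then both metrics are within $O(R^2)$ of $\eta$. So $\Lambda_j$ and $\Lambda_j'$ both lie between counts $\Lambda^-\le\Lambda^+$ in $Z$, defined with constant light speeds $1\mp CR^2$ and densities $\rho(1\mp CR^2)$.

Contracting $\bx$ by a factor $1-O(R^2)$ maps $Z$ into itself and the wide cones into the narrow ones. Deleting each point with probability $O(R^2)$ then corrects the density. Hence $\EE\Lambda^+-\EE\Lambda^-\le CR^2\,\EE\Lambda^+\le CNR^2$. The counts are integers, so $\PP(\Lambda_j\ne\Lambda'_j)\le CNR^2$.

It follows that $\PP(A_0)\le\PP(A_i)+CkNR^2$ for each $i$. Averaging over $i$ gives
\[
\PP(D\le r)\le\frac1k+Ck^3Nr^2\le C(Nr^2)^{1/4}.\qquad\square
\]

\medskip
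\textbf{Proof of Theorem 2(b) without conjugate points.} If $\chi=0$, this is contained in Theorem 3. Otherwise put $r=N^{\xi-1-9\lambda}$. By (\ref{compare}), counts in the tube of radius $r$ about $\gamma$ are bounded by flat counts in a cylinder of height $n=NT(1+Cr^2)$ and radius $2Nr\le n^{\xi-8\lambda}$.

Choose $N$ so that $n$ is as in Lemma 4. Then w.o.p.\ every causal curve from $p$ to $q$ in the tube carries at most
\[
mNT+CN^{\chi-18\lambda}-n^{\chi+\lambda}
\]
points. By (\ref{length}) this is less than $L(p,q)$, so $D\ge cr$. Since $\xi-1=-(1-\chi)/2$ and $\lambda$ is arbitrary, the claim follows. $\square$

\medskip
\textbf{Proof that the exponent in Theorem 1 is optimal.} We may assume $\chi>0$. Choose a nonconjugate pair in a neighborhood from Lemma 1, with its diamond inside $K$. Along a sequence of densities, with probability tending to 1, an optimal curve has a point $z$ at distance at least $N^{-(1-\chi)/2-\varepsilon}$ from $\gamma$. By Lemma 1,
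\[
X(p,z)+X(z,q)-X(p,q)\ge cN^{\chi-2\varepsilon}-1 .
\]
So one of the three pairs has $|X|\ge N^{\chi-3\varepsilon}$. $\square$

\medskip
\textbf{Proof of Theorem 2(b) at a conjugate point.} Choose $\varepsilon$ small, then $\delta$ small compared with $\varepsilon\chi$, then $\theta$ small compared with $\delta$. Take $N,H,Q$ from Lemma 7, and put
\begin{gather*}
w=N^{(\chi-1)/2},\qquad W=N^\theta w,\qquad a=N^{-\varepsilon/8},\qquad e=N^{\chi-\varepsilon\chi/10},\\
r=N^{-(1-\chi)/\nu-\varepsilon},\qquad r_1=N^{\varepsilon/2}r .
\end{gather*}
Then $W\ll r\ll r_1\ll a$ and $e=o(Q)$. We show that $\PP(D\le r)\to0$.

\textit{Step 1: scores of tubes.} For $|s|\le2r_1$ and $R\le2W$, consider the tube $a\le t\le T-a$, $|\bx|\le R$ about $\gamma_s$. Give a causal curve in it from $(a,\bx)$ to $(T-a,\by)$ the score
\[
(\text{number of sprinkled points on it})+mN\Big(2a-\frac{|\bx|^2+|\by|^2}{2a}\Big).
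\]
Let $Y_s(R)$ be the largest score.

The second term stands for the two missing ends. The short geodesics from $p$ to $(a,\bx)$ and from $(T-a,\by)$ to $q$ stay within $O(W)$ of the axis. By (G1), their total length differs from the bracket by
\[
O\big(aW^2+W^4/a^3+s^\nu+|s|^{\nu-1}W/a\big)=o(e/N).
\]
Here we used $Nw^2=N^\chi$, $Ns^\nu=O(N^{\chi-\varepsilon\nu/2})$ and $|s|^{\nu-1}\le w^{3/2}$. By (\ref{length}), the excesses of the ends are at most $N^{o(1)}(Na)^\chi=o(e)$. So w.o.p., for all such $s$,
\begin{equation}
L(p,q)\ge Y_s(2W)-e,\label{far}
\end{equation}
and $L(p,q)\le Y_s(W)+e$ if some optimal curve follows the tube of radius $W$.

Use (\ref{follow}) with $\beta=N^{\chi-1+\theta}$, together with (\ref{valley}) and (G1). If $D\le r$, then w.o.p.\ an optimal curve follows such a tube for some $s$ in
\[
S_0=\{s\in w\mathbb Z:|s|\le Cr\}.
\]
This set has $M=O(r/w)$ elements, and on that event
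\begin{equation}
L(p,q)\le\max_{s\in S_0}Y_s(W)+e.\label{near}
\end{equation}

Let $S_1\subset[r_1,2r_1]$ consist of points spaced by $C_2W/a$, with $C_2$ large. By (G3) their tubes of radius $2W$ are disjoint, so their scores are independent. Also $|S_1|\ge MN^{\varepsilon/4}$.

\textit{Step 2: all tubes have nearly the same law.} Here and below, ``negl.'' denotes a term that decays faster than every power of $N$. For $|s|,|s'|\le2r_1$ and all $y$,
\begin{equation}
\PP(Y_{s'}(2W)\ge y-e)\ge\tfrac12\PP(Y_s(2W)\ge y)-\text{negl.}\label{transfer}
\end{equation}
Indeed, by (G2) the two metrics differ by $O(\vartheta)$, where $\vartheta=r_1W^2$. Contracting $\bx$ by $1-C\vartheta$ sends $g_s$-causal curves in the tube to $g_{s'}$-causal curves in the tube, and it does not lower the second term of the score. Deleting each point with probability $O(\vartheta)$ brings the density below that of $g_{s'}$. The best curve has $O(N)$ points w.o.p., so on average it loses $O(N\vartheta)=o(e)$ of them. Markov's inequality gives (\ref{transfer}).

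\textit{Step 3: a score can be raised cheaply.} We claim that for all $y$,
\begin{equation}
\PP(Y_s(2W)\ge y+Q/20)\ge N^{-10d\delta}\,\PP(Y_s(W)\ge y)-\text{negl.}\label{gain}
\end{equation}
Mark $k=\lceil\log^2N\rceil$ disjoint time windows in the tube. Choose their duration so that the upper comparison (\ref{compare}), with $\vartheta=O(W^2)$, maps it to $H$. Let $\tau_\eta$ denote flat proper time in Fermi coordinates. For a pair across a window, either comparison changes $N\tau_\eta$ by
\[
O(HW^2)=N^{\chi-\delta+O(\theta)}=o(Q).
\]

Call a window \textit{ordinary} if every causal curve across it within radius $W$, from $x$ to $x'$, carries at most $mN\tau_\eta(x,x')+1.9Q$ points. By Lemma 7(a), each window is ordinary with probability at least $1/2$, independently of the others. So w.o.p.\ at least one is ordinary. For some fixed window, the event that it is ordinary and $Y_s(W)\ge y$ therefore has probability at least $k^{-1}\PP(Y_s(W)\ge y)-\text{negl.}$

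On this event, let $x$ and $x'$ be the points where a best curve enters and leaves the window. Resample the points in the window, which does not change the law of the sprinkling. Under the lower comparison the pair $x,x'$ has proper time $H+O(N^2W^2/H)+o(Q)$, which is within $N^{1-2\delta}$ of $H$.

By Lemma 7(b), with conditional probability at least $N^{-9d\delta}$ the new points contain a path from $x$ to $x'$ with at least $mN\tau_\eta(x,x')+1.95Q$ points. By Lemma 3 this path stays within radius $2W$, since $H^{\xi+o(1)}=o(NW)$. Inserting it raises the score by at least $Q/20$. This proves (\ref{gain}).

\textit{Step 4: a distant tube wins.} Let $y_0$ be the least number such that $\PP(Y_s(W)>y_0)\le N^{-\delta}/M$ for all $s\in S_0$. Then $\max_{s\in S_0}Y_s(W)\le y_0$ except with probability $N^{-\delta}$. By minimality, some $s\in S_0$ has $\PP(Y_s(W)\ge y_0)\ge N^{-\delta}/M$. Applying (\ref{gain}) and then (\ref{transfer}) gives, for every $s'\in S_1$,
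\[
\PP\big(Y_{s'}(2W)\ge y_0+Q/20-e\big)\ge N^{-12d\delta}/M .
\]
These events are independent, and there are at least $MN^{\varepsilon/4}$ of them. Since $12d\delta<\varepsilon/4$, w.o.p.\ one occurs. Then (\ref{far}) gives $L(p,q)\ge y_0+Q/20-2e>y_0+e$. Comparing with (\ref{near}), we obtain $\PP(D\le r)\le N^{-\delta}+\text{negl.}$ $\square$

\medskip
Both regimes occur in a single conformally flat spacetime. Take $g=\Omega^2\eta$ on $\mathbb R^d$ with $\Omega=1+(x^1)^2/2$, and let $p=(0,0)$ and $q=(T,0)$. Write $\bx_\perp$ for the spatial coordinates other than $x^1$. Since $\sqrt{1-v^2}\le1-v^2/2$, a causal curve from $p$ to $q$ has length at most
\[
T-\frac12\int\big[(\dot x^1)^2-(x^1)^2+|\dot\bx_\perp|^2\big]dt-\frac14\int(x^1\dot x^1)^2dt .
\]
By Wirtinger's inequality the axis is the unique maximizer for $T\le\pi$, and $\nu=2$ for $T<\pi$. At $T=\pi$ the Jacobi field $\sin t\,\partial_1$ makes $q$ conjugate to $p$ with multiplicity one. The last term costs at least $\max|x^1|^4/4\pi$, so $\nu=4$. For $d=2$, Theorem 2 gives, in probability,
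\[
D=\rho^{-1/6+o(1)}\quad(T<\pi),\qquad\qquad D=\rho^{-1/12+o(1)}\quad(T=\pi).
\]

\subsection{Conclusions}

The trend observed in \cite{itr} holds at a rate fixed by flat space and by the order of the geodesic. Curvature affects neither the exponent for lengths nor, away from conjugate points, the exponent for paths. In every dimension, a unique maximizing geodesic without conjugate points satisfies
\[
\rho^{-1/2d-\varepsilon}\le D\le\rho^{-1/4d+\varepsilon}
\]
with probability tending to 1. In Minkowski space at fixed density, rescaling Theorem 3 shows that the largest radius of the bundle of longest paths grows at least like the square root of the proper time. This answers the question of \cite{ib} for the largest radius, whereas that work measured the mean radius.

We have not determined $\chi$ for $d\ge3$. In those dimensions Theorem 2(b) is proved only along a sequence of densities, unless the upper limit in (\ref{chi}) is a limit, and its conjugate case assumes $\chi>0$. Sharpness at conjugate points of higher multiplicity also remains open. Any future bound on the single flat quantity $\EE|L_n-mn|$ carries over, through Theorems 1 and 2, to all smooth globally hyperbolic spacetimes of the same dimension.

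\end{document}
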